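# A short proof of the root-n bound for multi-task noise covariance estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan, Romon and Bellec proved that a bias-corrected residual covariance, built from the multi-task elastic net, estimates the noise covariance at rate $n^{-1/2}$. We give a short, self-contained proof. The design needs to be perturbed only by left multiplications, and along these a symmetry of the optimality conditions makes the residual Lipschitz without any strong convexity. The elastic net and the group Lasso are therefore handled by one argument. The proof also gives an absolute constant in the main moment bound and removes all conditions on the number of tasks.

## 1. Setting and results

We write $|\cdot|$ for the Euclidean (Frobenius) norm of any array, $\|\cdot\|$ for the operator norm, and $\|\xi\|_2=(\mathbb E|\xi|^2)^{1/2}$. The $i$-th row of a matrix $F$, viewed as a column vector, is $F_i$.

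The model is
$$Y=XB^*+E,\qquad X=Z\Sigma^{1/2},\qquad E=WS^{1/2}.$$
Here $Z\in\mathbb R^{n\times p}$ and $W\in\mathbb R^{n\times T}$ are independent standard Gaussian matrices, $\Sigma\succ0$ is known, and $S\succeq0$ may be singular. For $\lambda,\tau\ge0$, let $\hat B$ be a measurable minimizer of
$$\tfrac12|Y-XB|^2+g(B),\qquad g(B)=n\lambda\sum_{k=1}^p|B_k|+\tfrac{n\tau}2|B|^2 .\tag{1}$$
Put
$$F=Y-X\hat B,\qquad H=\Sigma^{1/2}(\hat B-B^*),\qquad \mu=ZH=E-F .$$

Let $K$ be the set of nonzero rows of $\hat B$, and let $X_K$ consist of the corresponding columns of $X$. Restricted to matrices supported on $K$, the objective (1) is smooth near $\hat B$. Let $M$ be its Hessian at $\hat B$. Define symmetric operators on $\mathbb R^{n\times T}$ by
$$N(\Delta)=X_K\,M^\dagger(X_K^\top\Delta),\qquad J=\mathrm{Id}-N .$$
Their $T\times T$ blocks are given by $N(\Delta)_i=\sum_jN_{ij}\Delta_j$, and likewise for $J$. The interaction matrix of [4] is $A=\sum_iN_{ii}$. Set
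$$V=nI_T-A=\sum_iJ_{ii}.$$
The estimator of Tan, Romon and Bellec [1] is
$$\hat S=V^{-1}\Big[F^\top\big((n+p)I_n-ZZ^\top\big)F-AF^\top F-F^\top FA\Big]V^{-1}.\tag{2}$$

### Known results

For $T=1$, estimators of this form are due to Dicker [5] when $\hat B=0$, to Bayati, Erdogdu and Montanari [6] for the Lasso, and to Bellec [2] for convex penalties. Celentano and Montanari [7] treated two separately fitted tasks. The general result is the following. All numbering and comparisons refer to the June 2022 arXiv version of [1].

**Theorem A** ([1, Theorems 3.3 and 3.5]). *Suppose $p\le\gamma n$ and one of the following holds.*

- *(i) $\tau>0$. In this case put $\tau'=\tau/\|\Sigma\|$.*
- *(ii) $\tau=0$, $T\le e^{\sqrt n}$, and for some $c>0$ the event $\{\#K\le(1-c)n/2\}$ has probability at least $1-1/T$ and tending to $1$.*

*(a) Then*
$$n^{-2}|V(\hat S-S)V|\le\Theta_1\,n^{-1/2}\big(|F|^2/n+|H|^2+\operatorname{tr}S\big).$$
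*Under (i), $\mathbb E\Theta_1^2\le C(\tau')\,(T\wedge(1+\frac pn))(1+\frac pn)$. Under (ii), $\mathbb E[1_\Omega\Theta_1^2]\le C(\gamma,c)$ for an event $\Omega$ with $\mathbb P(\Omega)\to1$.*

*(b) If also $T=o(n)$, then, with constants depending only on $\gamma,\tau',c$,*
$$|\hat S-S|\le O_P(n^{-1/2})\,|F|^2/n,\qquad |\hat S-S|\le O_P(n^{-1/2})\big(\operatorname{tr}S+|H|^2\big).\tag{3}$$

I know of no proof other than that of [1]. Recent work on related risk estimates assumes strong convexity [8] or concerns finitely many iterates of an algorithm [9].

### What is new

From now on, $\Omega$ is the whole probability space if $\tau>0$, and $\Omega=\{\#K<n\}$ if $\tau=0$. We use the convention $0/0=0$.

**Theorem 1.** *For all $n,p,T,\Sigma,S,B^*$ and all $\lambda,\tau\ge0$, the matrix $V$ is almost surely invertible on $\Omega$, and*
$$\Big\|\,1_\Omega\,\frac{V(\hat S-S)V}{|F|^2+n\operatorname{tr}S}\Big\|_2\le27\sqrt{n+p}.$$

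**Theorem 2.** *Suppose $p\le\gamma n$. Assume either (i), or that $\tau=0$ and $\mathbb P(\#K\le(1-c)n)\to1$ for some $c>0$. Then (3) holds, with no condition on $T$.*

These contain Theorem A. Indeed, Theorem 1 gives part (a) in both cases, without the term $|H|^2$ and with $\mathbb E[1_\Omega\Theta_1^2]\le27^2(1+p/n)$. Theorem 2 gives part (b) under weaker hypotheses.

As in [1, 2], we split the error into two self-normalized Gaussian divergences, one in the noise and one in the design. The proof in [1] bounds the second through the full gradient of $F$ with respect to $Z$. But the vector field involved has the form $U(Z)Z$, and the exact variance of its divergence involves only derivatives along $Z\mapsto LZ$ (Lemma 2). These derivatives are bounded by convexity alone (Lemma 1). This removes the following parts of the original proof:

- the stability estimates for $\hat B$ and the gradient bounds derived from them [1, D.1–D.3, D.5];
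- the sparse eigenvalue bound, the Kirszbraun extension and the separate argument for $\tau=0$ [1, Appendix C, F.5].

In addition, a trace inequality in Section 5 replaces the chi-square-type moment inequality [1, F.6, F.9] and the generalization-error theorem [1, Theorem 3.4]. We neither use nor reprove that theorem.

Beyond textbook real and convex analysis, we use only the standard bounds
$$\mathbb E\|Z\|^2\le(\sqrt n+\sqrt p)^2+1\le3(n+p),\qquad \mathbb P\big(\|Z\|>2\sqrt n+\sqrt p\big)\le e^{-n/2}.\tag{4}$$
They follow from $\mathbb E\|Z\|\le\sqrt n+\sqrt p$, the Gaussian Poincaré inequality and Gaussian concentration; see [10, Theorem II.13].

## 2. The residual

Almost surely, any $n$ or fewer columns of $X$ are linearly independent. We discard the exceptional null set. Then $X_K^\top X_K+n\tau I\succ0$ on $\Omega$.

By convexity of the group penalty, $M$ dominates left multiplication by this matrix. Hence $N$ is dominated by left multiplication by $P=X_K(X_K^\top X_K+n\tau I)^{-1}X_K^\top$. Since $v^\top Av=\sum_i\langle e_iv^\top,N(e_iv^\top)\rangle$, we have on $\Omega$
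$$0\preceq N\preceq\mathrm{Id},\qquad 0\preceq A\preceq(\operatorname{tr}P)I_T,\qquad \operatorname{tr}P\le\min\Big\{\#K,\ \frac{n\|X\|^2}{\|X\|^2+n\tau}\Big\}<n.\tag{5}$$
In particular $0\prec V\preceq nI_T$ on $\Omega$.

The optimality condition for (1) is $X^\top F\in\partial g(\hat B)$. For one design and two noise matrices $E,E'$, monotonicity of $\partial g$ gives $\langle F-F',\mu-\mu'\rangle\ge0$. Therefore
$$|F-F'|\le|E-E'|.\tag{6}$$
So the residual does not depend on the choice of minimizer, and it defines a Borel function $F(X,E)$.

For a function $h$ of $Z$ and $1\le i,j\le n$, define, with $E$ held fixed,
$$D_{ij}h(Z)=\frac d{ds}\,h(e^{s\Gamma}Z)\Big|_{s=0},\qquad\Gamma=e_ie_j^\top .$$
For smooth $h$ this is $\sum_kZ_{jk}\,\partial h/\partial Z_{ik}$. We write $Dh=(D_{ij}h)_{i,j}$ and call the curves $s\mapsto e^{s\Gamma}Z$ *flow lines*.

For fixed $\Gamma$, a measurable property that holds for almost every $s$ on every flow line holds almost surely. This follows from Fubini's theorem, because $Z\mapsto e^{s\Gamma}Z$ preserves null sets.

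**Lemma 1.**

*(a) $F$ is locally Lipschitz along every flow line. Wherever the derivative exists, $|D_{ij}F|\le2|F_i|+|\mu_j|$.*

*(b) Almost surely on $\Omega$, for all $i,j,l$,*
$$D_{ij}F_l=-J_{li}\,\mu_j-N_{lj}F_i,\qquad \partial F_l/\partial W_i=J_{li}S^{1/2}.\tag{7}$$

*Proof.* (a) Let $L\in\mathbb R^{n\times n}$ be invertible. For the design $LX$ and the noise $L^{-\top}F+L\mu$, the matrix $\hat B$ has residual $L^{-\top}F$. It is still optimal, because $(LX)^\top L^{-\top}F=X^\top F$. Thus
$$F\big(LX,\ L^{-\top}F+L\mu\big)=L^{-\top}F .$$
Comparing with the noise $E=F+\mu$ by (6), we obtain
$$|F(LX,E)-F|\le2|(I-L^{-\top})F|+|(I-L)\mu| .$$
Take $L=e^{s\Gamma}$ and apply this at each point of a flow line. It shows that $F$ is locally bounded and then locally Lipschitz along the line. The derivative has norm at most $2|\Gamma^\top F|+|\Gamma\mu|=2|F_i|+|\mu_j|$.

(b) Fix $K_0\subset\{1,\dots,p\}$. Let $F^0(X,E)$ be the residual of problem (1) restricted to matrices supported in $K_0$. On $\Omega_0=\Omega\cap\{K=K_0\}$ we have $F=F^0$, and $M$ is invertible.

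Near a point of $\Omega_0$, the implicit function theorem gives a smooth critical point of the restricted problem (as in [11]). By convexity it is a minimizer, so $F^0$ is smooth there. Differentiate the residual and the stationarity equation in a direction $(\dot X,\dot E)$ with $\dot X=\Gamma X$:
$$\dot F^0=\dot E-\Gamma\mu-X_K\dot B,\qquad M(\dot B)=X_K^\top\big(\Gamma^\top F+\dot E-\Gamma\mu\big).$$
Hence $\dot F^0=J(\dot E-\Gamma\mu)-N(\Gamma^\top F)$. This is (7) for $F^0$.

It remains to pass from $F^0$ to $F$. Along a flow line, or a coordinate line in $W$, the function $F$ is differentiable at almost every time, by (a) or (6). Consider the set of times that the line spends in $\Omega_0$. At any non-isolated point of this set where $F$ is differentiable, the derivatives of $F$ and $F^0$ agree. Isolated points are countable, so (7) holds almost surely on $\Omega_0$. There are finitely many sets $K_0$. ∎

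## 3. A variance bound for left multiplications

For a standard Gaussian vector $z\in\mathbb R^d$ and a vector field $u$, write $\delta(u)=\langle z,u\rangle-\operatorname{div}u$. If $u$ is smooth and its derivatives have polynomial growth, then
$$\mathbb E\,\delta(u)^2=\mathbb E\Big[|u|^2+\sum_{\alpha,\beta}\partial_\alpha u_\beta\,\partial_\beta u_\alpha\Big]\le\mathbb E\big[|u|^2+|\nabla u|^2\big].\tag{8}$$
This is the classical divergence identity, or second-order Stein formula [3]. To prove it, apply $\mathbb E[h\,\delta(u)]=\mathbb E\langle\nabla h,u\rangle$ with $h=\delta(u)$, substitute $\partial_\alpha\delta(u)=u_\alpha+\delta(\partial_\alpha u)$, and integrate by parts once more. By mollification, (8) also holds for bounded Lipschitz $u$.

The next lemma bounds the variance in an identity of Stein–Haff type [12].

**Lemma 2.** *Let $U:\mathbb R^{n\times p}\to\mathbb R^{n\times n}$ be bounded and Borel. Suppose it is Lipschitz in $s$ along all flow lines, with a common constant. Then*
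$$\mathbb E\Big(\langle ZZ^\top-pI_n,U\rangle-\sum_{i,j}D_{ij}U_{ij}\Big)^2\le\mathbb E\Big[(\|Z\|^2+n+p)|U|^2+2|DU|^2\Big].$$

*Proof.* First let $U$ be smooth with bounded derivatives. Put $u=UZ$ and $\partial_{lm}=\partial/\partial Z_{lm}$. Then
$$\partial_{lm}u_{ik}=U_{il}\,1_{\{k=m\}}+\sum_jZ_{jk}\,\partial_{lm}U_{ij}.$$
So the quantity being squared is $\delta(u)$, and
$$\sum_{i,k,l,m}\partial_{lm}u_{ik}\,\partial_{ik}u_{lm}
=p\operatorname{tr}(U^2)+2\sum_{i,j,l}U_{li}\,D_{lj}U_{ij}+\sum_{i,j,l,h}D_{lh}U_{ij}\,D_{ij}U_{lh}.$$
By Cauchy–Schwarz, the right side is at most
$$p|U|^2+2\sqrt n\,|U||DU|+|DU|^2\le(n+p)|U|^2+2|DU|^2 .$$
Since $|u|\le\|Z\||U|$, the equality in (8) gives the claim.

For general $U$ we use Friedrichs' mollification argument [13]. Let $\rho$ be a smooth compactly supported probability density on $\mathbb R^{n\times p}$. For any kernel $\eta$, write $\eta_\varepsilon=\varepsilon^{-np}\eta(\cdot/\varepsilon)$.

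Let $v(Z)=\Gamma Z$ with $\Gamma=e_ie_j^\top$. Differentiating $\int U(e^{s\Gamma}Z)\varphi(Z)\,dZ$ at $s=0$, for test functions $\varphi$, shows that the bounded function $D_{ij}U$ is the distribution $v\cdot\nabla U$. Because $v$ is linear, $v(Z)=v(Z-Z')+v(Z')$, and therefore
$$D_{ij}(U*\rho_\varepsilon)=(D_{ij}U)*\rho_\varepsilon+U*\eta_\varepsilon,\qquad\eta=\operatorname{div}(\rho v).$$
Since $\int\eta=0$, the last term is uniformly bounded and tends to $0$ at every Lebesgue point of $U$. Thus $U*\rho_\varepsilon\to U$ and $D(U*\rho_\varepsilon)\to DU$ boundedly and almost everywhere. Dominated convergence completes the proof. ∎

## 4. Proof of Theorem 1

Following [1], define
$$R_E=E^\top F-SV,\qquad R_X=F^\top(ZZ^\top-pI_n)F+F^\top FA+V\mu^\top F .$$
Since $E=F+\mu$, definition (2) reads $V\hat SV=VE^\top F-R_X$. Hence
$$V(\hat S-S)V=VR_E-R_X.\tag{9}$$

Fix $a>0$ with $a^2\ge n\operatorname{tr}S$, and put
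$$\sigma=(|F|^2+a^2)^{1/2},\qquad f=F/\sigma .$$
The map $F\mapsto f$ has Jacobian $\sigma^{-1}(\mathrm{Id}-f\otimes f)$. So for any directional derivative $\partial$,
$$|f|\le1,\qquad|\partial\sigma|\le|\partial F|,\qquad|\partial f|\le|\partial F|/\sigma.\tag{10}$$

**The noise term.** Condition on $Z$, and let $\nabla$ and $\delta$ refer to $W$. By (6), $|\partial F/\partial W_{it}|^2\le S_{tt}$, so $|\nabla F|^2\le n\operatorname{tr}S\le\sigma^2$. By (10), $|\nabla f|\le1$ and $|\nabla\sigma|\le\sigma$.

For a fixed $G\in\mathbb R^{T\times T}$, consider the bounded Lipschitz field $u=fG^\top S^{1/2}$. By (7), $\operatorname{div}(\sigma u)=\langle G,SV\rangle$ on $\Omega$. There we have
$$\langle G,R_E\rangle=\delta(\sigma u)=\sigma\,\delta(u)-\langle\nabla\sigma,u\rangle .$$
So (8) gives
$$\mathbb E\big[1_\Omega\langle G,R_E\rangle^2/\sigma^2\big]\le\mathbb E\big[4|u|^2+2|\nabla u|^2\big].$$
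Either sum this over the $T^2$ matrix units $G$, or take $G=I_T$ alone. In both cases $\sum_G|xG^\top S^{1/2}|^2\le|x|^2\operatorname{tr}S$ for every $x\in\mathbb R^{n\times T}$. Applying this to $f$ and its partial derivatives yields
$$\|1_\Omega R_E/\sigma\|_2^2\le6a^2/n,\qquad\|1_\Omega\operatorname{tr}(R_E)/\sigma\|_2^2\le6a^2/n.\tag{11}$$

**The design term.** Put $b=3+|E|/a$, so that $\|b\|_2\le4$. Lemma 1(a) and $|\mu|\le|F|+|E|$ give
$$|D_{ij}F|\le b\sigma,\qquad|DF|\le\sqrt n\,(2|F|+|\mu|)\le\sqrt n\,b\sigma .\tag{12}$$
Given $E$, the function $f$ is therefore $b$-Lipschitz along flow lines.

Apply Lemma 2, conditionally on $E$, to the $T^2$ matrices $U=(fe_r)(fe_t)^\top$. Summed over $r$ and $t$, they satisfy
$$\sum|U|^2=|f|^4\le1,\qquad\sum|DU|^2\le4|Df|^2\le4nb^2 .$$
Hence, by (4), the $T\times T$ matrix
$$\Xi=f^\top(ZZ^\top-pI_n)f-\sum_{i,j}D_{ij}(f_if_j^\top)$$
satisfies
$$\|\Xi\|_2^2\le4(n+p)+128n\le144(n+p).\tag{13}$$

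We now compare $\sigma^2\Xi$ with $R_X$. By (7), on $\Omega$,
$$-\sum_{i,j}D_{ij}(F_iF_j^\top)
=\sum_{i,j}\Big[(J_{ii}\mu_j+N_{ij}F_i)F_j^\top+F_i(J_{ji}\mu_j+N_{jj}F_i)^\top\Big]
=V\mu^\top F+F^\top FA+Q,$$
where
$$Q=\sum_{i,j}N_{ij}F_iF_j^\top+\Big(\sum_{i,j}J_{ij}\mu_iF_j^\top\Big)^{\!\top}.$$
The product rule then gives
$$\sigma^2\,\Xi=R_X+Q+2\sigma^{-1}F^\top(D\sigma)F.\tag{14}$$
By (10) and (12), the last term has norm at most $2\sqrt n\,b\sigma^2$.

We bound $Q$ by the argument of [1, Lemma H.1]. By (5), each block row $(N_{i1},\dots,N_{in})$ has operator norm at most $1$. Hence $|\sum_jN_{ij}vF_j^\top|\le|v||F|$ for every $v\in\mathbb R^T$, and the same holds for $J$. It follows that
$$|Q|\le|F|\sum_i\big(|F_i|+|\mu_i|\big)\le\sqrt n\,|F|\big(|F|+|\mu|\big)\le\sqrt n\,b\sigma^2 .$$
Combining these bounds with (13) and (14),
$$\|1_\Omega R_X/\sigma^2\|_2\le12\sqrt{n+p}+3\sqrt n\,\|b\|_2\le24\sqrt{n+p}.\tag{15}$$

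**Conclusion.** On $\Omega$ we have $\|V\|\le n$, and always $\sigma\ge a$. So (11) gives $\|1_\Omega VR_E/\sigma^2\|_2\le\sqrt{6n}$. With (9) and (15),
$$\big\|1_\Omega V(\hat S-S)V/\sigma^2\big\|_2\le27\sqrt{n+p}.$$
Take $a^2=n\operatorname{tr}S$. If $S=0$, let $a\downarrow0$ and use monotone convergence. ∎

## 5. Proof of Theorem 2

Let $a^2=n\operatorname{tr}S$ and $m=2+\sqrt\gamma$. Put $\kappa=\tau'/(\tau'+m^2)$ if $\tau>0$, and $\kappa=c$ if $\tau=0$. In both cases $0<\kappa\le1$.

Let $\mathcal E\subset\Omega$ be the event on which $\|Z\|\le m\sqrt n$, $|E|\le2a$ and, if $\tau=0$, also $\#K\le(1-c)n$. We have $\mathbb E|E|^2=a^2$ and $\operatorname{Var}|E|^2=2n|S|^2\le2a^4/n$. Together with (4) and the hypothesis on $K$, this gives $\mathbb P(\mathcal E)\to1$.

On $\mathcal E$, (5) gives $V\succeq\kappa nI_T$. Theorem 1 therefore implies
$$|\hat S-S|\le O_P(n^{-1/2})\big(|F|^2/n+\operatorname{tr}S\big).\tag{16}$$
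On $\mathcal E$ we also have $|F|=|E-ZH|\le2a+m\sqrt n\,|H|$. Substituting this in (16) proves the second bound in (3).

For the first bound we may assume $a>0$, since otherwise it is (16). By (11) and Chebyshev's inequality, $|\operatorname{tr}R_E|\le\kappa a\sigma/2$ on $\mathcal E$, outside an event of probability at most $24/(\kappa^2n)$. When this holds,
$$\kappa a^2\le\operatorname{tr}(SV)=\langle E,F\rangle-\operatorname{tr}R_E\le2a|F|+\tfrac12\kappa a\,(|F|+a).$$
Thus $a\le5|F|/\kappa$. That is, $\operatorname{tr}S\le25\kappa^{-2}|F|^2/n$ with probability tending to $1$. Substituting this in (16) proves the first bound in (3). ∎
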